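# Nanoptera in Discrete Karpman Equations: Tail Amplitudes Above, Near, and Below the Critical Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpman equations are nonlinear Schrödinger (NLS) equations with an additional higher-order dispersion term. Formal exponential asymptotics predicts that central-difference discretizations of the fourth-order Karpman equation have nanoptera when a coefficient $\lambda$ exceeds a critical value $\lambda_c$, and localized traveling waves otherwise. We prove that the second prediction fails for moving waves. For every order of discretization, we find the oscillation that the soliton core switches on, up to a factor $1+o(1)$, in three regimes: above $\lambda_c$, in a window around $\lambda_c$, and below $\lambda_c$. The Stokes constant is always positive. The tails do not disappear at $\lambda_c$; their exponential rate doubles. At a dense set of speeds below the critical value, we rule out single-hump lattice solitary waves without any smoothness assumption, and we construct exact wave trains that attain our lower bound. We also prove that $\lambda_c$ decreases to $1/\pi^2$ with the order of the scheme, and we find the rate.

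## 1 Introduction

### 1.1 Generalized Solitary Waves and Discretization

A nanopteron is a wave with a solitary core and exponentially small oscillatory tails that do not decay [2]. Karpman [3] found such waves in the equation

$$i\psi_t+\tfrac12\psi_{xx}+\tfrac12\lambda\epsilon^2\psi_{xxxx}+|\psi|^2\psi=0,\qquad \epsilon\to0, \tag{1.1}$$

for $\lambda>0$. Building on work of Joshi and Lustri [4] on the Korteweg–de Vries equation, Moston-Duggan, Porter, and Lustri [1] discretized (1.1) by central differences of order $2q$. They derived a formal expression for the tails when $\lambda$ exceeds a value $\lambda_c(q)$. They concluded that traveling waves are localized when $\lambda<\lambda_c$, and they observed numerically that $\lambda_c\to1/\pi^2$.

We improve these results in three ways.

- Above $\lambda_c$, we prove a tail formula for every $q$, with a positive Stokes constant.
- Near and below $\lambda_c$, we show that moving waves still have tails, and we find their leading-order size, including the constant.
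- We prove that $\lambda_c=\pi^{-2}+4\pi^{-7/2}q^{-1/2}+O(1/q)$.

The tails below $\lambda_c$ come from the singulant with slope $2\pi i$, which is discarded in [1]. It corresponds to a double root of the leading-order dispersion relation. When the wave moves, this root splits into two real roots.

### 1.2 Exponential Asymptotics in the Wavenumber Domain

The closest earlier work on lattices concerns the discrete NLS equation. Oxtoby and Barashenkov [5] formally computed the radiation from moving solitons whose carrier wavenumber, in lattice units, is of order one. Their resonances are simple roots. In our setting the carrier wavenumber is of order $\epsilon$, and the roots coalesce. Lustri, Kevrekidis, and Chapman [6] formally treated the double root for standing waves and found the late-order exponent $4$, which reappears below. Bernier and Faou [7] proved that approximate traveling waves persist for long times. Rigorous results on exponentially small tails in differential equations include [8, 9, 10].

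We work with the Fourier transform of the wave. The reduction to a Volterra equation is a formal idea of Akylas and Yang [11], and Borel-plane versions appear in [5, 12]. The use of positivity to show that a Stokes constant is nonzero is familiar from maps [13]. The separation of a core from its ripple goes back to Beale [14]. We justify the Volterra reduction by a comparison argument, and we resolve the layer in which two resonances coalesce. We use no numerical computation.

### 1.3 Outline

In Section 2, we locate the critical value and the resonances. In Section 3, we define the constants in our formulas. We state the main theorems in Section 4 and prove them in Section 5. We conclude in Section 6. The appendices contain the detailed estimates.

Throughout, $u(x)=\int\hat u(k)e^{ikx}dk$, $D=-i\partial_x$, $\langle x\rangle=(1+x^2)^{1/2}$, and $\|\cdot\|$ is the supremum norm. Limits refer to $\epsilon\to0$, and the constants $c,C>0$ do not depend on $\epsilon$. We write $f\preceq e^{-c/\epsilon}$ if $|f|\le e^{-(c-o(1))/\epsilon}$.

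## 2 Discrete Karpman Equations and Their Resonances

### 2.1 Traveling Waves

Let $C_{n,r}$ be the central-difference coefficients of order $2q$ for the $n$th derivative. With space step $\epsilon$ and time step $\sigma\epsilon$, the equation of [1] is

$$\frac{i}{\sigma\epsilon}\sum_r C_{1,r}\psi(x,t+r\sigma\epsilon)+\frac1{2\epsilon^2}\sum_r(C_{2,r}+\lambda C_{4,r})\psi(x+r\epsilon,t)+|\psi|^2\psi=0. \tag{2.1}$$

Put $z=4\sin^2(\xi/2)$, $\alpha_n=2/\big(n^2\binom{2n}{n}\big)$, and $H_n=\sum_{j\le n}j^{-2}$. The three stencils have symbols $iS_1$, $-S_2$, and $S_4$, where

$$S_1=\sin\xi\sum_{n=0}^{q-1}\frac{n!^2z^n}{(2n+1)!},\qquad S_2=\sum_{n=1}^q\alpha_nz^n,\qquad S_4=12\sum_{n=2}^{q+1}H_{n-1}\alpha_nz^n .$$

These are truncations of the classical expansions of $\xi$, $\xi^2$, and $\xi^4$ on $[0,\pi)$ [15]. We also allow continuous time, $\sigma=0$, by reading $S_1(\sigma\xi)/\sigma$ as $\xi$.

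Fix $A>0$ and $V\in\mathbb R$. Set $a=\pi/(2A)$, $\Omega=(A^2+V^2)/2$, and $m=S_2-\lambda S_4$. Then $\psi=e^{i\Omega t}u(x-Vt)$ solves (2.1) if and only if

$$L(D)u=|u|^2u,\qquad L(k)=\frac{m(\epsilon k)}{2\epsilon^2}-\frac{S_1(\sigma\epsilon(Vk-\Omega))}{\sigma\epsilon}. \tag{2.2}$$

The limiting symbol is $L_0=((k-V)^2+A^2)/2$, and the NLS soliton is $u_0=A\operatorname{sech}(Ax)e^{iVx}$.

We need one standard fact. The decaying solutions of

$$L_0(D)w=2|u_0|^2w+u_0^2\bar w \tag{2.3}$$

are the real combinations of $u_0'$ and $iu_0$. Indeed, the real and imaginary parts of $e^{-iVx}w$ solve second-order equations, each of which has one decaying solution up to a multiple. All these solutions satisfy $w(-x)=-\overline{w(x)}$.

### 2.2 The Critical Value

Let $\lambda_c=S_2(\pi)/S_4(\pi)$, and let $\theta$ be the first positive zero of $m$.

**Proposition 1.** *If $\lambda>\lambda_c$, then $\theta<\pi$ and this zero is simple. Otherwise $m(\theta+y)=\mu y^2+O(y^4)$ with $\mu>0$, where $\theta=\pi$ for $\lambda=\lambda_c$, and $\theta=2\pi$, $\mu=1$ for $\lambda<\lambda_c$. The value $\lambda_c$ decreases strictly with $q$, and*

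$$\lambda_c=\pi^{-2}+4\pi^{-7/2}q^{-1/2}+O(1/q)\quad\text{as }q\to\infty .$$

*Proof.* We have $S_4/S_2=z\bar r$, where $\bar r$ is the mean of the increasing sequence

$$r_n=\frac{6n^2H_n}{(n+1)(2n+1)},\qquad 1\le n\le q,$$

with weights $\alpha_nz^n$. The quantity $z\,\partial_z\bar r$ is the covariance of $n$ and $r_n$, so it is nonnegative. Thus $S_4/S_2$ has a positive $z$-derivative on $(0,4]$, which gives the statements about zeros. The mean $\bar r$ increases with $q$, so $\lambda_c$ decreases.

Finally, $4^n\alpha_n=2\sqrt\pi\,n^{-3/2}(1+O(1/n))$ and $12H_n=2\pi^2+O(1/n)$. The full series converge at $z=4$, so up to $O(q^{-3/2})$ we have $S_2(\pi)=\pi^2-4\sqrt{\pi/q}$ and $S_4(\pi)=\pi^4-8\pi^2\sqrt{\pi/q}$. Dividing gives the expansion. ∎

### 2.3 Resonant Wavenumbers

Let $s=S_1(\sigma V\theta)/\sigma$. We consider three regimes.

- **I.** $\lambda>\lambda_c$ is fixed.
- **II.** $\lambda=\lambda_c+\epsilon\delta$, where $\delta$ is fixed and $|\delta|S_4(\pi)<2|s|$. Here $m$, $\theta$, and $\mu$ denote their values at $\lambda_c$, while $L$ retains the actual value of $\lambda$.
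- **III.** $\lambda<\lambda_c$ is fixed and $s\ne0$.

In regime III, the condition $s\neq0$ means $2\sigma V\notin\mathbb Z$, or $V\ne0$ if $\sigma=0$. In regimes II and III we take $s>0$, since the reflection $(x,V)\mapsto(-x,-V)$ changes its sign. We put $\delta=0$ outside regime II. In regimes II and III, define

$$s_\pm=\pm s+\tfrac12\delta S_4(\theta),\qquad b=\sqrt{2s_+\epsilon/\mu},\qquad \kappa=s_-/s_+<0 .$$

Let $\theta^\dagger$ be the smaller of $2\theta$ and the second positive zero of $m$. Fix $\rho$ with

$$\frac{2a\theta}{\theta+\theta^\dagger}<\rho<a .$$

In regimes II and III, this means $2a/3<\rho<a$. Choose $\theta<\theta'<\theta''<\theta^\dagger$ with $\rho(\theta+\theta')>2a\theta$.

On bounded sets, and together with all derivatives,

$$\epsilon^2L(\xi/\epsilon)=\tfrac12m(\xi)-\epsilon\big[S_1(\sigma V\xi)/\sigma+\tfrac12\delta S_4(\xi)\big]+O(\epsilon^2).$$

Also $L-L_0=O(\epsilon^2\langle k\rangle^4)$. Hence $L$ has exactly two zeros in the band $\epsilon|k|\le\theta''$. In regime I,

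$$k_{1,2}=\pm\frac\theta\epsilon+\frac{2s}{m'(\theta)}+O(\epsilon),\qquad |L'(k_j)|\sim\frac{|m'(\theta)|}{2\epsilon}.$$

In regimes II and III, where $m$ is even about $\theta$,

$$k_{1,2}=\frac{\theta\mp b}{\epsilon}+\frac{VS_1'(\sigma V\theta)}{\mu}+O(\sqrt\epsilon),\qquad |L'(k_j)|\sim\frac{\mu b}{\epsilon}.$$

Let $\eta=\epsilon$ in regime I and $\eta=\sqrt\epsilon$ otherwise, so that $|L'(k_j)|\asymp1/\eta$.

For $\epsilon|k|\le\theta/2$ we have $L\asymp\langle k\rangle^2$. In the rest of the band, $|L|\asymp\min_j|k-k_j|/\epsilon$ in regime I. In the other regimes, $|L|\asymp|k-k_1||k-k_2|$ for $k>0$ and $L\asymp(k+\theta/\epsilon)^2+1/\epsilon$ for $k<0$. Therefore, on the part of the band at distance at least $1/2$ from the zeros,

$$|L^{(n)}|\le C_n|L|,\qquad \sup_{\epsilon|k|\ge\theta/2}\frac1{|L|}\le C\eta,\qquad \int_{\epsilon|k|\ge\theta/2}\frac{dk}{|L|}\le C\eta\log\frac1\epsilon . \tag{2.4}$$

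## 3 The Stokes Constant and the Transition Function

### 3.1 The Volterra Equation

With convolution taken over $[0,\xi]$, consider

$$\tfrac12m(\xi)W(\xi)=(W*W*W)(\xi),\qquad W(\xi)=1+O(\xi^2). \tag{3.1}$$

In regimes II and III, define $\nu>2$ by $(\nu-1)(\nu-2)=6/\mu$, and fix $0<\gamma<\min(1,\nu-2)$.

**Lemma 2.** *Equation (3.1) has a unique continuous solution on $[0,\theta)$, and this solution is positive. There is a constant $\Lambda>0$ such that, as $y\downarrow0$,*

$$W(\theta-y)\sim\Lambda/y\quad\text{in regime I},\qquad W(\theta-y)=\Lambda y^{-\nu}(1+O(y^\gamma))\quad\text{in regimes II and III}.$$

We prove this in Appendix A. The Stokes constant $\Lambda$ depends only on $m$.

### 3.2 The Transition Layer

In regimes II and III, the resonance lies at distance $b$ from the singularity of $W$. With $\kappa_+=1$ and $\kappa_-=\kappa$, this layer is described by

$$\frac\mu2(\tau^2-\kappa_\pm)\Phi_\pm(\tau)=\int_\tau^\infty(\tau'-\tau)(2\Phi_\pm+\Phi_\mp)(\tau')\,d\tau',\qquad \tau>1. \tag{3.2}$$

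We take the solution $\Phi_\pm=\sum_{n\ge0}e_n^\pm\tau^{-\nu-2n}$ with $e_0^\pm=1$. Its coefficients are determined by

$$\frac\mu2\big(e_n^\pm-\kappa_\pm e_{n-1}^\pm\big)=\frac{2e_n^\pm+e_n^\mp}{(\nu+2n-1)(\nu+2n-2)},\qquad n\ge1 .$$

They grow at most geometrically, so the series converges for large $\tau$. The linear equation (3.2) continues the solution to all $\tau>1$.

Both components stay positive, because the right side of (3.2) would be positive at a largest zero. Since $(\tau'-\tau)/(\tau'-1)\le1$, Gronwall's inequality shows that the right side stays bounded as $\tau\downarrow1$. It is also monotone in $\tau$. Thus

$$(\tau^2-\kappa_\pm)\Phi_\pm\asymp\tau^{2-\nu},\qquad \Pi(\mu,\kappa):=\lim_{\tau\downarrow1}(\tau^2-1)\Phi_+(\tau)\in(0,\infty). \tag{3.3}$$

If $\delta=0$, then $\kappa=-1$ and $e_n^\pm=(\pm1)^ne_n$. Abel's theorem gives

$$\Pi(\mu,-1)=\lim_{n\to\infty}e_n=\prod_{n\ge1}\left(1-\frac{4+2(-1)^n}{\mu(\nu+2n-1)(\nu+2n-2)}\right)^{-1}.$$

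For $\mu=1$ we have $\nu=4$, and the product telescopes to $e_{2n}=\frac53\cdot\frac{4n+3}{4n+5}$. Hence $\Pi(1,-1)=5/3$.

## 4 Tail Amplitudes

### 4.1 Advance–Delay Equations

Define

$$\begin{aligned}
&\text{regime I:}&&\mathcal A_j=\frac{2\pi\Lambda}{\epsilon}\,e^{-a|k_j-V|},\quad j=1,2;\\
&\text{regimes II, III:}&&\mathcal A_1=\frac{\pi\,\Pi(\mu,\kappa)\,\Lambda}{\epsilon\,b^{\nu-1}}\,e^{-a(k_1-V)},\quad\mathcal A_2=0 .
\end{aligned}$$

Let $\mathcal A=\mathcal A_1+\mathcal A_2$. Below the critical value, this is

$$\mathcal A\sim\frac{5\pi\Lambda}{3(2s)^{3/2}}\,\epsilon^{-5/2}\exp\left(-\frac{\pi^2}{A\epsilon}+\frac{\pi}{2A}\sqrt{\frac{2s}{\epsilon}}+\frac{\pi V}{2A}\big[1-S_1'(2\pi\sigma V)\big]\right). \tag{4.1}$$

The method of [1] continues the wave toward the poles $\pm ia$ of $u_0$. Our first theorem assumes this continuation in a smaller strip.

**Theorem 3.** *In any of the three regimes, let $u=u_\epsilon$ solve (2.2) along a sequence $\epsilon\to0$. Suppose that these solutions are analytic and uniformly bounded on $|\operatorname{Im}x|\le\rho$, and that $\|u-u_0\|\to0$ on $\mathbb R$. Fix $0<d\le a\theta$ and put $X=e^{d/\epsilon}$. After a small translation and phase rotation, there are functions $B_j$ and numbers $\beta_j\ge0$, depending on $\epsilon$, with the following properties, where $\beta=\beta_1+\beta_2$.*

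*(a) Uniformly for $|x|\ge X$,*

$$u=B_1e^{ik_1x}+B_2e^{ik_2x}+o(\mathcal A),\qquad |B_j(x)|=\beta_j+o(\mathcal A),\qquad \max_{[x,x+1]}|u|=\beta+o(\mathcal A).$$

*(b) Across the core, $|B_j(X)-B_j(-X)|=\mathcal A_j+o(\mathcal A+\beta)$.*

*(c) The tail amplitude satisfies $\beta\ge(\tfrac12-o(1))\mathcal A$.*

*In particular, for small $\epsilon$ no such wave decays on either side.*

### 4.2 Lattice Equations

If $\sigma V$ is rational with denominator $r$, then (2.2) is a difference equation on any lattice $\mathbb G=x_0+(\epsilon/r)\mathbb Z$. Its solutions give traveling waves on the space–time grid. In this setting we can drop analyticity, and we can show that the bound in Theorem 3(c) is attained.

**Theorem 4.** *Let $\lambda<\lambda_c$, and let $\sigma V$ be a fraction whose reduced denominator $r\ge3$ is odd.*

*(a) There is $c_0>0$ such that, for every $C_0$ and all sufficiently small $\epsilon$, equation (2.2) has no solution on any $\mathbb G$ with $\sup_{\mathbb G}|u-u_0|\le c_0$ and $(\epsilon/r)\sum_{\mathbb G}|u|^2\le C_0$.*

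*(b) Fix $0<d\le a\theta$. For small $\epsilon$, there are a length $P=e^{(d+o(1))/\epsilon}$ and an exact solution on $(\epsilon/r)\mathbb Z$ with $u(x+P)=-u(x)$ and $\sup_{|x|\le P/2}|u-u_0|\to0$, such that*

$$|u(x)|=(\tfrac12+o(1))\,\mathcal A\qquad\text{for }\sqrt P\le|x|\le P/2 .$$

### 4.3 Other Karpman Equations and Comparison of Results

The proofs apply unchanged to the second-order discretizations of the Karpman equations of order $2n+2$. There $S_4$ is replaced by $z^{n+1}$, and $\lambda_c=4^{-n}$. Theorem 3 also holds for the continuous equations of order $2n+2$ with $\lambda>0$. They belong to regime I, with $\sigma=0$ and $m=\xi^2-\lambda\xi^{2n+2}$.

For (1.1), we obtain

$$\tfrac12\mathcal A\sim\frac{2\pi\Lambda}{\epsilon}\cosh\Big(\frac{\pi V}{A}\Big)e^{-\pi/(2A\epsilon\sqrt\lambda)} .$$

This agrees with the formal result of [1], whose late-order constant corresponds to $2\Lambda$. For $q=1$ in regime I, our wavenumbers and exponent also agree with [1]. The amplitude printed there has an extra factor $\theta/\sin\theta$, which does not occur in $\mathcal A$.

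## 5 Stokes Switching

### 5.1 The Wave Core

We first solve the equation below the first resonance. Let $p_*=\min_j|k_j-V|$. Fix a smooth function $0\le\chi_0\le1$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $\chi(k)=\chi_0(p_*-|k-V|)$ and $F=\mathcal A/\eta$.

**Proposition 5.** *For small $\epsilon$, there is a function $U$ with real Fourier transform, supported in $|k-V|\le p_*-1$, such that $L(D)U=\chi(D)f_0$, where $f_0=|U|^2U$. It has the following properties.*

1. *$\|\langle x\rangle^N(U-u_0)\|\to0$ for every $N$.*
2. *$2\pi\hat f_0(k_j)/|L'(k_j)|=\mathcal A_j+o(\mathcal A)$.*
3. *Put $t=|k-V|-p_*$. If $t\ge-2$, then $|\hat f_0(k)|\le CFe^{-at/5}$. If $t\ge0$ and $Z$ is supported in $[-1,1]$, then $\|Z(D-k)f_0\|_{L^1}\le C\|Z\|_{C^2}Fe^{-at/5}$.*

We prove this in Appendix B.

### 5.2 Separating the Resonant Modes

Let $\Theta$ be smooth, equal to $1$ on $[-\theta',\theta']$, and supported in $[-\theta'',\theta'']$. Let $\zeta$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-1,1)$. Define

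$$M(k)=\frac{\Theta(\epsilon k)-\sum_j\zeta(k-k_j)}{L(k)},\qquad \zeta_j(t)=\zeta(t)\frac{tL'(k_j)}{L(k_j+t)} .$$

The functions $\zeta_j$ are bounded in every $C^N$, and $\zeta_j(0)=1$. By (2.4), $M\to1/L_0$ in every $W^{N,1}$. Hence the kernel of $M(D)$ converges uniformly, with any polynomial weight, to $G_0=A^{-1}e^{iVx-A|x|}$.

For bounded $w$, put $B_j=e^{-ik_jx}\zeta(D-k_j)w$. Then

$$w=\sum_jB_je^{ik_jx}+M(D)L(D)w+(1-\Theta(\epsilon D))w, \tag{5.1}$$

$$B_j'=\frac{i}{L'(k_j)}\,e^{-ik_jx}\zeta_j(D-k_j)L(D)w. \tag{5.2}$$

Write $\mathcal Vw=2|U|^2w+U^2\bar w$.

**Lemma 6.** *Let $w$ be bounded and orthogonal to $u_0'$ and $iu_0$ in the real $L^2$ pairing. If $L(D)w=\mathcal Vw+g$ and $\epsilon$ is small, then*

$$\|w\|\le C\Big(\sum_j\|B_j\|+\|M(D)g\|+\|(1-\Theta(\epsilon D))w\|\Big).$$

*Proof.* Otherwise there is a sequence with $\epsilon\to0$ and $\|w\|=1$ along which the right side tends to zero. By (5.1),

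$$w=G_0*(2|u_0|^2w+u_0^2\bar w)+o(1)$$

uniformly. These convolutions are uniformly Lipschitz and decay uniformly. A subsequence therefore converges uniformly to a decaying solution of (2.3) of norm one. This solution is orthogonal to $u_0'$ and $iu_0$, which is impossible. ∎

Now let $u$ solve (2.2) and be uniformly close to $u_0$. By the implicit function theorem, a small translation and phase rotation make $w=u-U$ orthogonal to $u_0'$ and $iu_0$. We have

$$L(D)w=\mathcal Vw+R+O(|U||w|^2+|w|^3),\qquad R=(1-\chi(D))f_0 .$$

Proposition 5(3) and (2.4) give $\|M(D)R\|\le C\eta F=C\mathcal A$. Since $\|w\|$ is small, Lemma 6 yields

$$\|w\|\le C\Big(\sum_j\|B_j\|+\mathcal A+\|(1-\Theta(\epsilon D))u\|\Big). \tag{5.3}$$

Because $\hat U$ and $\chi$ vanish on $[k_j-1,k_j+1]$, the functions $u$ and $w$ have the same $B_j$. In (5.2) we may thus replace $L(D)w$ by

$$|u|^2u=f_0+O(|U|^2|w|+|w|^3).$$

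Let $I_X=\sup_x\int_{x-X}^{x+X}|w|^3$. Proposition 5(3) gives

$$\int_{-X}^X|B_j'|\le C(\mathcal A+\eta\|w\|+\eta I_X). \tag{5.4}$$

The integral of $e^{-ik_jx}\zeta_j(D-k_j)f_0$ over $\mathbb R$ is $2\pi\hat f_0(k_j)$. The part with $|x|>X$ is $O(X^{-N})$ for every $N$. So, whenever $X\ge e^{c/\epsilon}$,

$$|B_j(X)-B_j(-X)|=\mathcal A_j+o(\mathcal A)+O(\eta\|w\|+\eta I_X). \tag{5.5}$$

### 5.3 Proof of Theorem 3

A multiplier $Z(D)$ supported in $\pm k>0$ acts on $u$ as $Z(D)e^{\mp\rho D}$ acts on the bounded function $u(\cdot\mp i\rho)$. Bounding the $L^1$ norm of the kernel by the $H^1$ norm of the symbol gives

$$\|B_j\|\preceq e^{-\rho\theta/\epsilon},\qquad \|D^n(1-\Theta(\epsilon D))u\|\preceq e^{-\rho\theta'/\epsilon}.$$

We have $\mathcal A=e^{-(a\theta+o(1))/\epsilon}$ and $\rho\theta'>a\theta$, so the second quantity is $o(\mathcal A)$. By (5.3), $\|w\|\preceq e^{-\rho\theta/\epsilon}$. Since $2\rho>a$, it follows that $I_X=o(\|w\|)$.

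*The far field.* For $|x|\ge X/2$, Proposition 5(1) gives $|u|^3\preceq e^{-3\rho\theta/\epsilon}$. Apply (5.1) and (5.2) to $u$, and note that $3\theta>\theta'$. For $|x|\ge X$ and $|x'-x|\le1$, we obtain

$$u(x')=\sum_jB_j(x)e^{ik_jx'}+E(x'),\qquad \partial^nE\preceq e^{-\rho\theta'/\epsilon}\ \text{ for each }n. \tag{5.6}$$

*Two conserved fluxes.* The operator $L(D)$ is a finite sum of shifts $u\mapsto u(\cdot+h)$ with $h=O(\epsilon)$ and of powers $D^n$. Its coefficients are $O(\epsilon^{-2})$. To a shift and to a power we assign, respectively, the forms

$$i\int_x^{x+h}f(x')\overline{g(x'-h)}\,dx'\qquad\text{and}\qquad\sum_{l=0}^{n-1}D^lf\;\overline{D^{n-1-l}g}.$$

Let $Q(f,g)$ be their sum with the coefficients of $L(D)$. Since $L$ is real,

$$\partial_xQ(f,g)=i\big[(L(D)f)\bar g-f\,\overline{L(D)g}\big],\qquad Q(e^{ikx},e^{ik'x})=\frac{L(k)-L(k')}{k-k'}\,e^{i(k-k')x}.$$

The last expression equals $L'(k)$ when $k=k'$. The first identity and (2.2) show that $Q(u,u)$ and $Q(Du,u)-\frac12|u|^4$ are constant on $\mathbb R$.

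By (5.6), at every $x$ with $|x|\ge X$, these two constants equal

$$\sum_jL'(k_j)|B_j(x)|^2\qquad\text{and}\qquad\sum_jk_jL'(k_j)|B_j(x)|^2,$$

up to errors $\preceq e^{-\rho(\theta+\theta')/\epsilon}$. These errors are exponentially smaller than $\mathcal A^2$. Solving the two linear equations shows that $|B_j(x)|^2$ varies by only $o(\mathcal A^2)$ on the whole set $|x|\ge X$. Put $\beta_j=|B_j(X)|$. Since $|k_1-k_2|\to\infty$, part (a) follows from (5.6).

*The jump.* By (5.4) and part (a), $\|B_j\|\le\beta_j+C\mathcal A+C\eta\|w\|$. Then (5.3) gives $\|w\|\le C(\beta+\mathcal A)$, and (5.5) gives part (b). Summing part (b) over $j$ yields $\mathcal A\le2\beta+o(\mathcal A+\beta)$, which is part (c). ∎

### 5.4 Proof of Theorem 4

The symbol $L$ now has period $2\pi r/\epsilon$. Because $r$ is odd, $\sin(2\pi n\sigma V)\ne0$ for $0<|n|<r/2$. As in Section 2.3, $L$ has two simple zeros near $2\pi n/\epsilon$ if this sine is positive, and none otherwise. This gives $r-1$ zeros $k_j$ in the band $\epsilon|k|\le\pi r+1$, and (2.4) holds in that band with $\eta=\sqrt\epsilon$. For $j\ge2$ we have $|k_j-V|-p_*\ge c/\sqrt\epsilon$, and we put $\mathcal A_j=0$. This is consistent with Proposition 5(3).

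We identify a function on $\mathbb G$ with the measure $(\epsilon/r)\sum_{x\in\mathbb G}w(x)\delta_x$. Choose $\Theta$ equal to $1$ on $|\xi|\le\pi r-1$ and supported in $|\xi|\le\pi r+1$, with $\sum_n\Theta(\xi+2\pi rn)=1$. Then $\Theta(\epsilon D)w=w$ on $\mathbb G$. Thus (5.1) holds on $\mathbb G$ without its last term, and (5.2) holds on $\mathbb R$. Lemma 6 has the same proof, with Riemann sums in place of integrals.

By Poisson summation, sampling adds translates of each Fourier transform by multiples of $2\pi r/\epsilon$. The translates of $\hat U$ miss the band. Those of $\hat f_0$ and $\hat R$ enter it only from $\epsilon|k|\ge3\pi-1$. By Proposition 5(3), they are exponentially smaller than $F$. Hence (5.3)–(5.5) remain valid, without the last term of (5.3).

*Part (a).* Here $w$ is square summable, so $B_j(\pm\infty)=0$ and $I_\infty\le C\|w\|$. From (5.4), $\|B_j\|\le C(\mathcal A+\eta\|w\|)$. From (5.3), $\|w\|\le C\mathcal A$. Then (5.5) with $j=1$ and $X\to\infty$ gives $0=(1+o(1))\mathcal A$, a contradiction.

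*Part (b).* Choose $P_0\in(\epsilon/r)\mathbb Z$ with $P_0\sim e^{d/\epsilon}$. By Dirichlet's approximation theorem, there is an integer $1\le n\le\lceil1/\epsilon\rceil^{r-1}$ such that $P=nP_0$ satisfies $e^{ik_jP}=1+O(\epsilon)$ for every $j$.

Let $U_P=\sum_l(-1)^lU(\cdot-lP)$, and define $R_P$ from $R$ in the same way. Let $\mathcal V_P$ be $\mathcal V$ with $U_P$ in place of $U$. By Proposition 5(1),

$$L(D)U_P=|U_P|^2U_P-R_P+O(P^{-N})\quad\text{for every }N.$$

We seek $u=U_P+w$ in the finite-dimensional real space of lattice functions with $w(x+P)=-w(x)$ and $w(-x)=\overline{w(x)}$.

In this space, $B_j(x+P)=-(1+O(\epsilon))B_j(x)$, so $\|B_j\|\le C\int_{-P/2}^{P/2}|B_j'|$. The proof of Lemma 6 applies on $|x|\le P/2$, because the symmetry excludes nonzero decaying solutions of (2.3). If $L(D)w=\mathcal V_Pw+g$, then (5.2) and absorption of a term $C\eta\|w\|$ give

$$\|w\|\le C\Big(\|M(D)g\|+\eta\sum_j\|\zeta_j(D-k_j)g\|_{L^1(-P/2,P/2)}\Big).$$

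Thus $L(D)-\mathcal V_P$ is injective, and therefore invertible.

The residual of $U_P$ contributes $O(\mathcal A)$ to the right side. The nonlinear terms contribute $O(\|w\|^2+P\|w\|^3)$, with the corresponding Lipschitz bound. Since $P\mathcal A^2\to0$, the contraction principle gives a solution with $\|w\|\le C\mathcal A$.

By (5.2), each $B_j$ varies by $o(\mathcal A)$ on each of the intervals $\sqrt P\le\pm x\le P/2$. Its values at $\pm P/2$ are opposite up to $o(\mathcal A)$. So (5.5) gives $|B_j|=\mathcal A_j/2+o(\mathcal A)$ on these intervals. Finally, $M(D)(|u|^2u)=o(\mathcal A)$ there, and (5.1) applied to $u$ completes the proof. ∎

## 6 Conclusions and Discussion

We have determined the oscillation that a moving soliton switches on in central-difference Karpman equations of every accuracy order. The table summarizes its size.

| Regime | Prediction of [1] | Size of $\mathcal A$ |
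|---|---|---|
| $\lambda>\lambda_c$ | nanoptera | $\epsilon^{-1}e^{-a\theta/\epsilon}$, with $\theta<\pi$ |
| $\lambda=\lambda_c+\epsilon\delta$ | bifurcation | $\epsilon^{-(\nu+1)/2}e^{-a\pi/\epsilon+a\sqrt{2s_+/(\mu\epsilon)}}$ |
| $\lambda<\lambda_c$ | localized waves | $\epsilon^{-5/2}e^{-2a\pi/\epsilon+a\sqrt{2s/\epsilon}}$ |

The power of $\epsilon$ in the critical window depends on the scheme. For $q=1$ we have $\nu=4$, whereas for $q=2$ we have $\mu=23/15$ and $\nu=\frac32+\frac12\sqrt{383/23}$.

For $0<\lambda\le1/\pi^2$, the exponential rate is $2\pi a$ for every $q$, while the continuous equation has rate $a/\sqrt\lambda$. Consequently, for $0<\lambda<1/(4\pi^2)$ and $s\ne0$, every discretization makes $\mathcal A$ exponentially larger than in the continuous equation.

Our results have several limits. They concern waves near a single soliton, so they say nothing about multi-hump waves. Theorem 3 describes every solution in its class but does not assert that one exists; we prove existence only in the setting of Theorem 4(b). We have not treated odd-order dispersion or the part $|\delta|S_4(\pi)\ge2|s|$ of the critical window. Some condition such as $s\neq0$ is necessary, because standing lattice solitons do exist [16].

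## Appendix A. Proof of Lemma 2

### A.1 Existence and Positivity

With $W=1+Z$, equation (3.1) becomes

$$Z=\frac{\xi^2-m}{m}+\frac2m\big(3\,\xi*Z+3\,(1*Z*Z)+Z*Z*Z\big).$$

Use the norm $\sup|Z|/\xi^2$ on $(0,\xi_0]$. Since $\xi*\xi^2=\xi^4/12$, the linear part has norm $\frac12+O(\xi_0^2)$. The map is therefore a contraction on any sufficiently large fixed ball when $\xi_0$ is small.

On $[\xi_0,2\xi_0]$, at most one factor in the triple convolution has argument above $\xi_0$. The equation there is a linear Volterra equation. Repeating this step continues $W$ uniquely to $[0,\theta)$. At a first zero of $W$, the right side of (3.1) would be positive, so $W>0$.

### A.2 Behavior at the Singularity

Write $\mathsf W(y)=W(\theta-y)$. Splitting $W$ at $3\theta/4$ gives, for $0<y<\theta/4$,

$$\tfrac12m(\theta-y)\mathsf W(y)=3\int_y^{\theta/4}K(y'-y)\mathsf W(y')\,dy'+S(y). \tag{A.1}$$

Here $0\le S\le C$, and $K=W*W$ is positive with $K(t)=t+O(t^3)$.

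In regime I, (A.1) gives $y\mathsf W\le C+C\int_y^{\theta/4}y'\mathsf W\,dy'$. By Gronwall's inequality, $y\mathsf W$ is bounded. Hence $W*W*W$ has a finite positive limit at $\theta$, and

$$\Lambda=\frac{2(W*W*W)(\theta)}{|m'(\theta)|}.$$

In the other regimes, let $I(y)=\int_y^{\theta/4}(y'-y)\mathsf W(y')\,dy'$, so that $I''=\mathsf W$. The integral of $(y'-y)^3\mathsf W$ equals six times that of $(y'-y)I$. Thus (A.1) gives

$$y^2I''=(\nu-1)(\nu-2)I+O\Big(1+yI+\int_y^{\theta/4}y'I\,dy'\Big). \tag{A.2}$$

Define $Y=y^{\nu-2}((\nu-1)I-yI')$. Since $I'\le0$, we have $Y\ge y^{\nu-2}I$. Also

$$Y'=y^{\nu-3}\big((\nu-1)(\nu-2)I-y^2I''\big).$$

By (A.2), $|Y'(y)|\le Cy^{\gamma-1}(1+\sup_{y'\ge y}Y)$. Gronwall's inequality gives $Y=Y_0+O(y^\gamma)$. Integrating $(y^{1-\nu}I)'=-y^{2-2\nu}Y$ and using (A.2) again, we obtain

$$\mathsf W=\Lambda y^{-\nu}+O(y^{\gamma-\nu}),\qquad \Lambda=\frac{(\nu-1)(\nu-2)}{2\nu-3}\,Y_0 .$$

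It remains to show that $Y_0>0$. Choose $C_1$ with $K(t)\ge te^{-C_1t}$. Define $\tilde I$ and $\tilde Y$ as above, with $e^{-C_1y}\mathsf W$ in place of $\mathsf W$. Dropping $S$ in (A.1) gives

$$y^2\tilde I''\ge(\nu-1)(\nu-2)(1-Cy)\tilde I,$$

so $\tilde Y'\le C\tilde Y$. Therefore $Y(y)\ge\tilde Y(y)\ge c\,\tilde Y(\theta/8)>0$ for $y\le\theta/8$. ∎

## Appendix B. Proof of Proposition 5

Put $p=k-V$, $\ell(p)=L(V+p)$, and $\ell_0=(p^2+A^2)/2$, and regard $\chi$ as a function of $p$. For real $v$, let $\check v(p)=v(-p)$ and $\mathcal N(v)=v*v*\check v$, with convolution now over $\mathbb R$. The equation for $v(p)=\hat U(V+p)$ is

$$v=(\chi/\ell)\,\mathcal N(v). \tag{B.1}$$

The soliton corresponds to $v_0=\frac12\operatorname{sech}(ap)$, which satisfies $\ell_0v_0=\mathcal N(v_0)$.

### B.1 Existence

For $0\le\rho_1<a$, let $\mathcal Y_{\rho_1}$ be the convolution algebra of real functions with $e^{\rho_1|p|}v\in L^1\cap L^\infty$.

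The operator $\ell_0^{-1}\mathcal N'(v_0)$ is compact on this space. Indeed, $\ell_0^{-1}$ tends to zero at infinity, and the convolution kernel $(v_0*v_0)(t)=t/(2\sinh at)$ is smooth and decays faster than $e^{-\rho_1|t|}$. A real Fourier transform corresponds to the symmetry $w(-x)=\overline{w(x)}$. By the fact following (2.3), $I-\ell_0^{-1}\mathcal N'(v_0)$ is injective, and hence invertible.

By (2.4), $\chi/\ell\to1/\ell_0$ uniformly. The difference is $O(\epsilon^2)$ for $\epsilon|p|\le\theta/2$, so its product with $\mathcal N(v_0)$ is $O(\epsilon^2)$ in $\mathcal Y_{\rho_1}$. The inverse function theorem gives a locally unique solution of (B.1) with

$$\|v-v_0\|_{\mathcal Y_{\rho_1}}\le C\epsilon^2\qquad\text{for every }\rho_1<a. \tag{B.2}$$

All derivatives of $\chi/\ell$ also converge uniformly. The same argument in $\mathcal Y_0\cap W^{N,1}$ proves property (1).

For $\theta/2<\theta_1<\theta$, we can also solve (B.1) with $\chi$ replaced by $\chi_1=1_{\{\epsilon|p|\le\theta_1\}}$. The solution $v_1$ satisfies (B.2). Lipschitz dependence on the residual in $\mathcal Y_0$ gives

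$$\|v-v_1\|\preceq e^{-a\theta_1/\epsilon}. \tag{B.3}$$

### B.2 Away From the Resonance

We claim that, for every $\theta_0<\theta$,

$$v(p)=v_0(p)W(\epsilon|p|)\big(1+O(\epsilon^2\langle p\rangle^{3/2})\big)\qquad\text{for }\epsilon|p|\le\theta_0 . \tag{B.4}$$

By (B.3), it suffices to prove this for $v_1$ on $\xi:=\epsilon|p|\le\theta_1$, where $\theta_1>\theta_0$.

*The residual.* Let $\tilde W(p)=\chi_1W(\epsilon|p|)$ and $H=v_0\tilde W$. On the plane $p_1+p_2+p_3=p$, define the measure

$$d\pi_p=e^{a|p|}v_0(p_1)v_0(p_2)v_0(p_3)\,dp_1dp_2 .$$

Let $\Sigma_p$ be the triangle on which every $p_j$ has the sign of $p$. On $\Sigma_p$, the density is $1+O(\sum_je^{-2a|p_j|})$. Off $\Sigma_p$, it is at most $e^{-a(\sum|p_j|-|p|)}$. Hence, for $n\ge0$,

$$\int\Big(\sum_j|p_j|\Big)^n\,\big|d\pi_p-1_{\Sigma_p}dp_1dp_2\big|\le C_n\langle p\rangle^{n+1}. \tag{B.5}$$

Since $\prod_j\tilde W(p_j)-1=O(\epsilon^2\sum_jp_j^2)$, equations (B.5) and (3.1) give

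$$e^{a|p|}\big(\mathcal N(H)-\mathcal N(v_0)\big)=\frac{m(\xi)W(\xi)-\xi^2}{2\epsilon^2}+O(\epsilon^2\langle p\rangle^3).$$

By Taylor's theorem, $\ell-\ell_0=(m(\xi)-\xi^2)/(2\epsilon^2)+O(\epsilon^2\langle p\rangle^3)$. So $e^{a|p|}(\ell H-\ell_0v_0)$ has the same expansion, and

$$e^{a|p|}\,|\mathcal N(H)-\ell H|\le C\epsilon^2\langle p\rangle^3 .$$

*Barriers.* Let $\phi=B\epsilon^2(1+|p|^{3/2})$ with $B\ge1$, and let $H^\pm=H(1\pm\phi)$. On the support of $H$, we have $\phi\le CB\sqrt\epsilon$. Therefore

$$\pm e^{a|p|}\big(\ell H^\pm-\mathcal N(H^\pm)\big)=\int\Big(\phi(p)-\sum_j\phi(p_j)\Big)\prod_j\tilde W(p_j)\,d\pi_p+O\big(\epsilon^2\langle p\rangle^3+B^2\epsilon^{5/2}\langle p\rangle^{7/2}\big).$$

On $\Sigma_p$ we have $\sum_j|p_j|^{3/2}\le|p|^{3/2}$, with a deficit of at least $c|p|^{3/2}$ on a fixed fraction of the triangle. By (B.5) and the positivity of $W$, the integral is at least

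$$B\epsilon^2\big(c|p|^{7/2}-C\langle p\rangle^{5/2}\big).$$

Thus there is $R_0$, independent of $B$, such that for small $\epsilon$

$$\mathcal N(H^+)\le\ell H^+,\qquad \mathcal N(H^-)\ge\ell H^-\qquad\text{for }R_0<|p|\le\theta_1/\epsilon .$$

By (B.2), we can then choose $B$ so that $H^-\le v_1\le H^+$ for $|p|\le R_0$.

Freeze $v_1$ on $|p|\le R_0$, and iterate $(\chi_1/\ell)\mathcal N$ on the remaining wavenumbers. Since $\chi_1/\ell\le C/R_0^2$ there, this map is a contraction on a fixed $L^1$ ball when $R_0$ is large. Its fixed point is the remaining part of $v_1$. Because $\mathcal N$ is monotone on nonnegative functions, the map preserves the closed set of functions between $H^-$ and $H^+$. Hence $H^-\le v_1\le H^+$ everywhere, which proves (B.4).

### B.3 Near the Resonance

Put $b=0$ in regime I. In all regimes, let

$$y=b+\epsilon(p_*-|p|)=\theta-\epsilon|p|+O(\epsilon),\qquad y_1=\theta/4 .$$

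As functions of $y$, define

$$h_\pm=e^{a|p|}v(\pm|p|),\qquad T_\pm=\epsilon^2e^{a|p|}\mathcal N(v)(\pm|p|),\qquad \ell_\pm=\epsilon^2\ell(\pm|p|).$$

Then $\ell_\pm h_\pm=\chi T_\pm$, and $h_\pm=0$ for $y\le b+\epsilon$.

Split $v=v^\flat+v^\sharp$, where $v^\sharp$ is the part with $y\le y_1$. By (B.4), $|v^\flat-v_0|\le C\epsilon^2\langle p\rangle^2e^{-a|p|}$ for all $p$. So each of the functions $e^{at}(v^\flat*v^\flat)(\pm t)$ and $e^{at}(v^\flat*\check v^\flat)(\pm t)$ equals

$$t_++O(\epsilon^2t_+^3+e^{-a|t|}).$$

Consider $T_\pm$ for $b-C\epsilon\le y\le y_1$. The term with three factors $v^\flat$ is $O(1)$. Terms with at least two factors $v^\sharp$ are $\preceq e^{-a\theta/(2\epsilon)}$, by (B.2). So are the linear terms in which the large wavenumber has the sign opposite to $p$. Therefore

$$T_\pm=\mathcal K_\pm h+O(1),\qquad \mathcal K_\pm h=\int_{b+\epsilon}^{y_1}\big[2K_1(y'-y)h_\pm(y')+K_2(y'-y)h_\mp(y')\big]dy'. \tag{B.6}$$

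Each kernel, which may depend on the sign, equals $t_++O(t_+^3+\epsilon e^{-a|t|/\epsilon})$. We write $|\mathcal K|$ for the operator whose kernels are the absolute values of these.

**Regime I.** Here $\ell_\pm\asymp y$ for $\epsilon\le y\le y_1$. For $y_0<y_1$, let $n_0$ be the maximum of $y|h_\pm|$ over both signs and $y\le y_0$. Equations (B.4) and (B.6) give $n_0\le Cy_0n_0+C(y_0)$. Fixing a small $y_0$ shows that $|h_\pm|\le C/y$.

Now take $y=O(\epsilon)$ and any small $y_0$. The range $y'\le y_0$ contributes $O(y_0)$ to $T_\pm$. By (B.4) and (B.5), the rest of $T_\pm$ converges to the triple convolution of $W1_{[0,\theta-y_0]}$ at $\theta$. Letting $y_0\to0$ gives

$$T_\pm\to(W*W*W)(\theta)=\tfrac12\Lambda|m'(\theta)| .$$

This is property (2).

**Regimes II and III.** For $b\le y\le y_1$, we have $\epsilon\le Cy^2$. The expansion in Section 2.3 gives

$$\ell_\pm=\tfrac\mu2(y^2-\kappa_\pm b^2)(1+O(y)).$$

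For $\ell_+$, this follows by integrating $\ell_+'=\mu y(1+O(y))$ from the zero at $y=b$. Define

$$\omega_\pm=b^{-\nu}\Phi_\pm(y/b),\qquad G_\pm=\tfrac\mu2(y^2-\kappa_\pm b^2)\omega_\pm .$$

By (3.2) and (3.3),

$$G_\pm=\int_y^\infty(y'-y)(2\omega_\pm+\omega_\mp)\,dy'\asymp y^{2-\nu},\qquad \omega_\pm\le\frac{Cy^{1-\nu}}{y-b}.$$

We compare $\mathcal K_\pm(\chi\omega)$ with $G_\pm$. There are three errors.

- The cubic term in the kernels contributes at most $C\int_y^{y_1}y'^{\,3-\nu}dy'$.
- The exponential term and the cutoff contribute $O(\epsilon y^{1-\nu})$.
- The range $y'>y_1$ contributes $O(1)$.

Each is $O(y^{2-\nu+\gamma})$. So the difference $g=h-\Lambda\chi\omega$ satisfies

$$T_\pm-\Lambda G_\pm=\mathcal K_\pm g+O(y^{2-\nu+\gamma}),\qquad \ell_\pm|g_\pm|\le|\mathcal K_\pm g|+Cy^{2-\nu+\gamma}. \tag{B.7}$$

Fix a small $y_0$. By (B.4) and Lemma 2, $|g_\pm|\le Cy^{\gamma-\nu}$ on $[y_0,y_1]$ for small $\epsilon$, with $C$ independent of $y_0$. For $y\le y_0$, this range contributes at most $Cy_0^{2-\nu+\gamma}\le Cy^{2-\nu+\gamma}$ to $\mathcal K_\pm g$. We absorb it into the errors in (B.7).

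Take the barrier

$$\bar g_\pm=(2y_0^\gamma-y^\gamma)\,\omega_\pm\quad\text{on }[b+\epsilon,y_0],$$

extended by zero. The interval $2y\le y'\le3y$ carries a fixed fraction of the integral for $G_\pm$. On that interval, the factor multiplying $\omega$ is smaller than at $y$ by at least $cy^\gamma$. With the three error bounds above, this gives

$$\ell_\pm\bar g_\pm-|\mathcal K_\pm|\bar g\ge(c-Cy_0^\gamma)\,y^{2-\nu+\gamma}\ge\tfrac c2\,y^{2-\nu+\gamma}$$

when $y_0$ is small. Evaluate (B.7) at a point of $[b+\epsilon,y_0]$ where $|g_\pm|/\bar g_\pm$ is largest over both signs. This shows that the maximum is at most $2C/c$. Hence

$$|g_\pm|\le Cy_0^\gamma\,\omega_\pm\qquad\text{on }[b+\epsilon,y_0].$$

The first relation in (B.7) now gives $T_+(b)=\Lambda G_+(b)\big(1+O(y_0^\gamma)+o(1)\big)$. Since $y_0$ is arbitrary and $G_+(b)=\frac\mu2\Pi b^{2-\nu}$,

$$\hat f_0(k_1)\sim\frac{\mu\,\Pi\Lambda}{2\epsilon^2}\,b^{2-\nu}e^{-a(k_1-V)} .$$

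Multiplying by $2\pi/|L'(k_1)|\sim2\pi\epsilon/(\mu b)$ proves property (2) for $j=1$. For $j=2$ it follows from property (3), which we prove next.

### B.4 Beyond the Cutoff

We have shown that $|v|\le C\bar v$, where $\bar v=e^{-a|p|}\bar h$ and $\bar h$ is defined as follows. It equals $1$ for $y>y_1$ and vanishes for $y<b+\epsilon$. In between, it equals $1/y$ in regime I and $\omega_\pm$ in the other regimes.

Let $|p|=p_*+t$ with $t\ge-4$, and split $\bar v$ as in B.3. The terms of $\mathcal N(\bar v)(p)$ with at most one factor $\bar v^\sharp$ are bounded by

$$C\epsilon^{-2}e^{-ap_*-at/2}\Big(1+\int_{b+\epsilon}^{y_1}(y-b)(\bar h_++\bar h_-)\,dy\Big)\le CFe^{-at/2}.$$

The other terms are $\preceq e^{-3a\theta/(2\epsilon)}$, and they vanish for $t>2p_*$. Thus

$$\mathcal N(\bar v)(p)\le CFe^{-at/5}, \tag{B.8}$$

which gives the first bound in property (3).

For the second bound, partition the support of $\bar v$ into intervals $J$ with lengths in $[\frac12,1]$. On each of them, $\bar v$ varies by a bounded factor. Let $U_J$ be the corresponding frequency piece of $U$. Plancherel's theorem gives

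$$\|U_{J_1}U_{J_2}\overline{U_{J_3}}\|_{L^1}\le\|U_{J_1}\|_{L^2}\|U_{J_2}\|_{L^2}\|U_{J_3}\|\le C\prod_{l=1}^3\int_{J_l}\bar v .$$

Only triples for which $J_1+J_2-J_3$ meets $[p-1,p+1]$ contribute to $Z(D-k)f_0$. The kernel of $Z(D-k)$ has $L^1$ norm at most $C\|Z\|_{C^2}$. Summing over these triples gives

$$\|Z(D-k)f_0\|_{L^1}\le C\|Z\|_{C^2}\int_{p-4}^{p+4}\mathcal N(\bar v)\,dp' ,$$

and (B.8) completes the proof. ∎
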